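# Free curves on Fano hypersurfaces: a short proof of Cheng's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng proved that, in positive characteristic, the degree needed to find a free rational curve on every smooth Fano hypersurface is not bounded linearly in the dimension. We give a short proof, with a slightly better bound, by reducing the coordinates of the curve modulo $t^q$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. A nonconstant morphism $\varphi\colon\mathbf P^1\to X$ to a smooth hypersurface is *free* if $H^1(\mathbf P^1,\varphi^*T_X\otimes\mathcal O(-1))=0$. Its *degree* is $\deg\varphi^*\mathcal O_X(1)$. Let $e(n)$ be the least $e$ such that every smooth Fano hypersurface of dimension $n$ over $k$ has a free rational curve of degree at most $e$. Put $e(n)=\infty$ if there is no such $e$.

**Theorem 1** (Cheng [C1]). $\displaystyle\limsup_{n\to\infty}e(n)/n=\infty$.

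For $q=p^\nu$ with $\nu\ge1$, consider the Fermat hypersurface
$$X_q=\{T_0^{q+1}+\dots+T_{q+1}^{q+1}=0\}\subset\mathbf P^{q+1}.$$
The partial derivatives of its equation are the $T_i^q$, so it is smooth. It has dimension $q$ and canonical bundle $\mathcal O(-1)$, so it is Fano. We prove the following.

**Theorem 2.** *If $X_q$ has a free rational curve of degree $e$, and $m=\lfloor e/q\rfloor$, then*
$$q\le m(m+1).$$
*In particular, $e>q^{3/2}-q/2$.*

Thus $e(q)/q>\sqrt q-\tfrac12$ for all $q=p^\nu$, and Theorem 1 follows.

**Previous results.** Write $e=mq+r$ with $0\le r<q$. Shen [S] described the tangent bundle of $X_q$ through a Frobenius pullback and used this to exclude many degrees of very free curves. For free curves his argument gives $r\le m$. Bridges, Datta, Eddy, Newman and Yu [BDENY] put this description in matrix form for $q=4$, and showed that the least degree of a free curve is then $8$. Cheng [C1, Theorems 5 and 6] proved
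$$q\le m^2+m\quad\text{if } r=0,\qquad\qquad q\le m^2+m+r-1\quad\text{if } r>0,$$
and deduced $e\ge q^{3/2}-q$. This is the best bound, and the only proof of Theorem 1, that I know of. See [LT, §3] for a recent survey.

**What is new.** The hypersurface and the Frobenius description come from these works, and we rederive the description below. The new idea is to work in the $q$-dimensional ring $k[t]/(t^q)$, where every $q$-th power is a constant. In this ring the coordinates of a free curve span a space $W$ with
$$q/m\le\dim W\le m+1,$$
and each inequality takes a few lines. The proof uses only the Euler sequence, the splitting of vector bundles on $\mathbf P^1$, and the cohomology of line bundles on $\mathbf P^1$.

Section 2 contains the whole proof, and Section 3 compares it with the original. Section 4, which is not needed for either theorem, exhibits a free curve on every $X_q$.

## 2. Proof of Theorem 2

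Identify $H^0(\mathbf P^1,\mathcal O(d))$ with the polynomials in $t$ of degree at most $d$. Let $\varphi=(f_0:\dots:f_{q+1})\colon\mathbf P^1\to X_q$ have degree $e=mq+r\ge1$, with $0\le r<q$.

**Setup.** Vector bundles on $\mathbf P^1$ split, so there is an exact sequence
$$0\to\bigoplus_{j=0}^{q}\mathcal O(-a_j)\xrightarrow{\ (g_{ij})\ }\mathcal O^{\oplus q+2}\xrightarrow{\ (f_i)\ }\mathcal O(e)\to0,\qquad \sum_{j=0}^q a_j=e,\tag{1}$$
where the $g_{ij}$ are polynomials. It is locally split, so it stays exact when we pull it back by the absolute $q$-power Frobenius and twist by $\mathcal O(e)$:
$$0\to E:=\bigoplus_{j=0}^{q}\mathcal O(e-qa_j)\xrightarrow{\ (g_{ij}^q)\ }\mathcal O(e)^{\oplus q+2}\xrightarrow{\ (f_i^q)\ }\mathcal O(qe+e)\to0.$$
Since $\sum_i f_i^qf_i=0$, the vector $f=(f_i)$ is a section of $E$. That is, there are polynomials $c_j$ with
$$f_i=\sum_j c_j\,g_{ij}^q,\qquad \deg c_j\le e-qa_j.\tag{2}$$

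The $f_i^q$ are the partial derivatives of the Fermat equation along $\varphi$, so the Euler sequence gives $\varphi^*T_{X_q}=E/\mathcal O f$. As $\mathcal O(-1)$ has no cohomology, $\varphi$ is free exactly when $H^1(E(-1))=0$, that is, when all $e-qa_j\ge0$. Hence
$$\varphi\text{ is free}\iff a_j\le m\ \text{ for all } j.\tag{3}$$

Assume now that $\varphi$ is free. Then $m\ge1$, because $\sum a_j>0$. Let $W$ be the $k$-span of the images of the $f_i$ in $k[t]/(t^q)$.

**Upper bound: $\dim W\le m+1$.** Each $g_{ij}^q$ is constant modulo $t^q$, so by (2), $W$ lies in the span of the images of the $c_j$. The nonnegative integers $m-a_j$ have sum $(q+1)m-e=m-r$, so at most $m-r$ of them are nonzero. For every other $j$ we have $\deg c_j\le e-qm=r$, so these $c_j$ lie in the span of $1,t,\dots,t^r$. Therefore
$$\dim W\le(m-r)+(r+1)=m+1.$$

**Lower bound: $\dim W\ge q/m$.** Twist (1) by $\mathcal O(m-1)$. By (3), $H^1(\mathcal O(m-1-a_j))=0$ for all $j$. So every polynomial of degree less than $e+m$ has the form $\sum_i h_if_i$ with $\deg h_i<m$. Since $e\ge q$, this applies to $1,t,\dots,t^{q-1}$. Therefore
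$$k[t]/(t^q)=W+tW+\dots+t^{m-1}W,$$
and $q\le m\dim W$.

Together the two bounds give $q\le m(m+1)<(m+\frac12)^2$. Hence $e\ge qm>q^{3/2}-q/2$. ∎

## 3. Comparison with the original proof

Cheng estimates the linear span of the whole curve. After the Frobenius description, his proof has four stages.

1. He decomposes the Frobenius pushforward of $\mathcal O(e-1)$ and applies the projection formula. This gives a vanishing statement and a space of syzygies of dimension $m-r$ [C1, Lemmas 1 and 2].
2. He shows that a free curve spans either $\mathbf P^{q+1}$ or a hyperplane, and analyses the second case [C1, Lemma 3].
3. He expands each coordinate according to its exponents modulo $q$ and extracts two families of relations [C1, §4].
4. He splits the restriction map on linear forms into two blocks. He bounds the rank of the second by placing its components in the kernel of an auxiliary map on a Hom space, which he identifies with the syzygy space of stage 1 [C1, Theorem 5].

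Here the content of stage 1 is read off from the integers $a_j$, with no pushforward. Stage 2 disappears, and with it the distinction between $r=0$ and $r>0$. In place of stages 3 and 4 we have the two dimension counts above. They are short because the matrix in (2) becomes constant modulo $t^q$.

No strength is lost. Theorem 2 implies both of Cheng's inequalities and improves the second when $r\ge2$. For example, for $q=7,13,23,32$ it gives $e\ge21,52,115,192$, where the table in [C1] gives $16,41,96,163$. Shen's inequality $r\le m$ appears in the proof as $\sum_j(m-a_j)\ge0$.

## 4. Complement: free curves exist on every $X_q$

Cheng notes that he knows of no free curve on $X_q$ for $q\ge5$. Criterion (3) makes it easy to verify an example, so Theorem 2 is never vacuous.

We use one classical fact (see [B], or [C2, Theorem A]): if $(A_{ij})$ is an invertible matrix over $k$, then a linear change of coordinates turns $\sum A_{ij}T_i^qT_j$ into $\sum T_i^{q+1}$.

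**Proposition 3.** *$X_q$ has a free rational curve of degree $q(q-1)$.*

*Proof.* In coordinates $x_0,\dots,x_{q-1},y,z$, consider the form
$$y^qx_0-\sum_{i=1}^{q-1}x_{i-1}^q\,x_{q-i}+x_{q-1}^q\,z+z^qy.$$
Its matrix is a signed permutation matrix, so it defines $X_q$ up to a linear change of coordinates. Put
$$x_a=t^{qa}\quad(0\le a\le q-1),\qquad y=\sum_{i=1}^{q-1}t^{i(q-1)},\qquad z=0.$$
This defines a morphism of degree $e=q(q-1)$, so $m=q-1$. It maps into the hypersurface because $x_{i-1}^qx_{q-i}=t^{qi(q-1)}$.

By (3) and the cohomology sequence of (1) twisted by $\mathcal O(m-1)$, it suffices to show that the products of the coordinates with $1,t,\dots,t^{q-2}$ span all polynomials of degree at most $e+m-1=q^2-2$. This condition does not depend on the choice of linear coordinates.

The products $t^lx_a$ give every monomial in this range except $t^{bq-1}$ for $1\le b\le q-1$. The product $t^{b-1}y$ has exactly one term whose exponent is $-1$ modulo $q$. It is the term with $i=b$, which is $t^{bq-1}$. So the remaining monomials lie in the span as well. ∎
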